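\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{The Offended Voter Model to Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the offended voter model a random pair of disagreeing neighbours reaches agreement with probability $q$ and otherwise loses its edge. Eichhorn, Hermann and Seiler gave an asymptotic lower bound on the probability of segregation in terms of a Brownian survival probability. For the complete graph on $N$ vertices and every $q\in(0,1)$, we show that the segregation probability exceeds its Brownian approximation by a term of exact order $\log N/N$, and we compute the constant. Disconnected consensus has probability $o(\log N/N)$. The constant comes from a connectivity threshold: when one opinion is rare, the network breaks at mean degree $\log N/I(q)$, where $I(q)=q(1-q)^{1-q}/(2-q)^{2-q}$. We also show that the network stays between two \ER graphs of asymptotically equal density until its mean degree is polylogarithmic.\\
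{\footnotesize\textit{2020 Mathematics Subject Classification --} Primary 60K35, Secondary 05C80, 60F10}
\end{abstract}

\section{Introduction}

\paragraph*{Motivation}
On a fixed finite connected graph, the voter model of Holley and Liggett \cite{HL} always ends in consensus. If disagreement can destroy edges, the population may split before it agrees. Gil and Zanette \cite{GZ} simulated such a model. Eichhorn, Hermann and Seiler \cite{EHS} named it the \emph{offended voter model} and proved an asymptotic lower bound on the probability of a split. Their bound compares the time that the opinions need to reach consensus with the time needed to delete all edges. The network breaks before its last edge is gone, so this comparison loses something. We determine how much.

\paragraph*{Model}
Individuals hold one of two opinions and sit on the vertices of a graph, initially the complete one. At each step a uniformly chosen edge with disagreeing endpoints is activated. With probability $q$ a fair coin selects one endpoint, which convinces the other. With probability $1-q$ the edge disappears for good. We compute the probabilities of all possible outcomes up to an error $o(\log N/N)$.

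\paragraph*{Challenges}
The opinions decide which edges are deleted, so the usual duality with coalescing walks is not available. Basu and Sly \cite{BS} and Athreya, den Hollander and R\"ollin \cite{AHR} control related feedback mechanisms on dense graphs. Our second-order term is decided when the mean degree is of order $\log N$, on an event of probability about $1/N$. At that stage some degrees are far below average, and the \ER model predicts the wrong threshold. We therefore give each vertex its own clock, on which its degree is exactly Markovian, and prove that the clocks are synchronised.

\paragraph*{Structure of the paper}
Section~\ref{sec:model} fixes the notation and Section~\ref{sec:results} states the results. Section~\ref{sec:discussion} relates them to earlier work and lists what remains open. Section~\ref{sec:construction} provides the constructions used in the proofs, which occupy Section~\ref{sec:proofs}.

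\section{Model and Notation}\label{sec:model}

Fix $q\in(0,1)$. A state consists of a graph $G$ on $\{1,\dots,N\}$ and opinions $\eta_v\in\{0,1\}$. An edge is \emph{discordant} if its endpoints disagree. One step of the \emph{OV-model} picks a uniform discordant edge. With probability $q/2$ each, both endpoints then take opinion $0$ or both take opinion $1$. Otherwise the edge is deleted. The chain is absorbed when no discordant edge is left. We use the classification of \cite{EHS}.

\begin{definition}
\emph{Segregation} $\cA_N$ is the event that both opinions are present at absorption. If only one is present, we speak of \emph{disconnected consensus} $\cB_N$ or \emph{connected consensus} $\cC_N$, according to the final graph.
\end{definition}

Let $Z=\sum_v\eta_v$ and $Z^{\min}=Z\wedge(N-Z)$. A vertex $v$ has degree $k_v$, has $n_v$ neighbours of opinion $1$, and meets $D_v$ discordant edges. We write $e(S,S')$ for the number of edges between disjoint sets. The \emph{gap} of a graph is the second smallest eigenvalue of its combinatorial Laplacian. Throughout,
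\[
\ell=\log N,\qquad b=\frac{q}{2(1-q)},\qquad I=I(q)=\frac{q(1-q)^{1-q}}{(2-q)^{2-q}}\in(0,1).
\]
Positive constants $c,C$ may depend on $q$ and change from line to line, and $N$ is large. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is $1-O(N^{-5})$.

\section{Main Results}\label{sec:results}

The probability that standard Brownian motion started at $z$ stays in $(0,1)$ up to time $s$ is
\[
\beta_z(s)=\frac4\pi\sum_{k\text{ odd}}\frac{\sin(\pi kz)}{k}\,e^{-\pi^2k^2s/2}.
\]
Theorem~3.1 of \cite{EHS} gives $\liminf\IP(\cA_N)\ge\beta_{1/2}(b/(4c^2))$ if $Z_0^{\min}\ge cN$. Our main result is the following expansion.

\begin{theorem}\label{thm:main}
Start the OV-model on the complete graph with $Z_0=zN\in\{1,\dots,N-1\}$. Then, uniformly in $z$,
\[
\IP(\cA_N)=\beta_z(b)+\Big(\frac{b\,|\beta_z'(b)|}{I(q)}+o\big(z(1-z)\big)\Big)\frac{\log N}{N},
\qquad
\IP(\cB_N)=o\Big(z(1-z)\frac{\log N}{N}\Big).
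\]
\end{theorem}

This determines $\IP(\cC_N)$ to the same accuracy. For $z=1/2$ and $q=0.3$, the limit is about $0.442$ and the coefficient of $\log N/N$ is about $4.9$.

The proof rests on two results about the network. The first covers all stages with at least $m_0=\lceil N\ell^6\rceil$ edges. Put $d_0=2m_0/N$ and $s_0=Ne^{-\sqrt\ell}$. Call a graph with $m_0$ edges \emph{admissible} if
\begin{itemize}
\item[(G1)] all degrees lie in $(1\pm\ell^{-1/3})d_0$, and $e(S,S^c)\ge d_0|S|/4$ for $|S|\le N/2$;
\item[(G2)] every set $S$ with $|S|\le s_0$ spans at most $30\sqrt\ell\,|S|$ edges;
\item[(G3)] any two vertices have at most $10$ common neighbours.
\end{itemize}

\begin{theorem}\label{thm:sandwich}
Start on the complete graph with arbitrary opinions. The OV-model can be coupled with the increasing \ER family $(\mathbb G(p))_{p\ge0}$, complete for $p\ge1$, so that w.o.p.\ the following holds. Whenever the current graph $G$ has at least $m_0$ edges, it is connected, and its edge density $p$ satisfies
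\[
\mathbb G\big((1-C\ell^{-1/2})p\big)\subset G\subset\mathbb G\big((1+C\ell^{-1/2})p\big).
\]
If $G$ has exactly $m_0$ edges, it is admissible.
\end{theorem}

In particular, w.o.p.\ segregation leaves fewer than $m_0$ edges. The proof applies unchanged to any number of opinions. The second result locates the breaking point when one opinion is rare.

\begin{theorem}\label{thm:threshold}
Let $m_*=N\log N/(2I(q))$ and $\eps\in(0,1/2)$. There is $c>0$ such that, started on any admissible graph with $Z_0^{\min}\le N^{0.6}$, the OV-model has both of the following properties with probability at least $1-N^{-c}$.
\begin{itemize}
\item[(i)] The graph is connected as long as it has at least $(1+\eps)m_*$ edges.
\item[(ii)] If the number of edges is ever at most $(1-\eps)m_*$, the process ends in segregation.
\end{itemize}
\end{theorem}

\section{Discussion}\label{sec:discussion}

\subsection*{Comparison with earlier work}
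The leading order of Theorem~\ref{thm:main} is the one predicted by Conjectures~4.1 and~4.2 of \cite{EHS}. Our subject is the next order. From \cite{EHS} we take the observation that $Z$ is a delayed simple random walk which can be continued past absorption. That paper also compares the network with an \ER subgraph in which every edge is exposed to deletion at all times. Theorem~\ref{thm:sandwich} is a two-sided comparison at the correct density. The lower bound of \cite{EHS} holds on every initial graph, whereas Theorem~\ref{thm:main} concerns the complete graph.

In continuous time, the OV-model is the case of the model in \cite{AHR} in which the only edge moves switch off discordant edges. That paper obtains a graphon limit by showing that opinions homogenise quickly, which describes the stage with order $N^2$ edges. We use the same separation of time scales. To quantify it we write occupation times as martingales by solving a Poisson equation, a classical device \cite{KV}.

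\subsection*{The threshold}
Under independent deletions the graph would break at mean degree $\log N$. Here a vertex that takes the rare opinion disagrees with nearly all its neighbours, and it loses a geometric number of edges before it flips back. These bursts raise the probability of isolation at mean degree $d$ from about $e^{-d}$ to about $e^{-I(q)d}$. Accordingly $I(q)\to1$ as $q\to1$, while $I(q)\sim q/4$ as $q\to0$.

\subsection*{Open questions}
We do not determine the order of $\IP(\cB_N)$. We expect it to be $1/N$ for fixed $z$, since the first vertices should become isolated within a window of order $N$ deletions. The simulations in \cite{EHS} suggest that segregation typically leaves order $N$ edges. Theorem~\ref{thm:sandwich} gives this only up to the factor $\log^6N$.

\section{Construction}\label{sec:construction}

\paragraph*{Continuous time}
Let each discordant edge be deleted at rate $1$, and let each of its endpoints copy the other at rate $b$. Since $1/(1+2b)=1-q$, the jump chain is the OV-model. We realise the deletions by independent $\mathrm{Exp}(1)$ thresholds $\xi_e$. An initial edge $uv$ is present at time $t$ if and only if
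\[
T_{uv}(t):=\int_0^t\mathbf 1\{\eta_u\ne\eta_v\}<\xi_{uv}.
\]
Let $H(\theta)$ be the graph of initial edges with $\xi_e>\theta$. All martingales refer to the natural filtration of $(G_t,\eta_t)$.

Let $X$ be a sum of jumps, each a predictable function of the transition and bounded in modulus by $J$. Let $\bar X$ be its compensator and $\langle X\rangle$ the compensator of the sum of squared jumps. For $0<\lambda\le1/J$, the processes $\exp(\pm\lambda(X-\bar X)-\lambda^2\langle X\rangle)$ are supermartingales. Hence, with probability at least $1-2N^{-20}$,
\begin{equation}\label{eq:M}
|X_t-\bar X_t|\le\lambda\langle X\rangle_t+20\ell/\lambda\qquad\text{for all }t.
\end{equation}
For nonnegative jumps, the choice $\lambda=1/(2J)$ gives
\begin{equation}\label{eq:M2}
X_t\le2\bar X_t+40J\ell,\qquad\bar X_t\le2X_t+80J\ell .
\end{equation}
We apply these bounds between stopping times, and take union bounds over up to $N^4$ applications without comment.

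\paragraph*{The extended walk}
The steps of the jump chain are independently of the types deletion, $Z\to Z+1$ and $Z\to Z-1$. As in \cite{EHS}, we continue this sequence of types after absorption and call the resulting process $Z$ the \emph{extended walk}. W.o.p.\ the next $m_0+1$ deletions take $O(m_0)$ steps. By the maximal Hoeffding inequality, w.o.p.
\begin{equation}\label{eq:move}
Z\text{ moves by at most }\sqrt N\ell^4\text{ before }m_0+1\text{ further deletions have occurred.}
\end{equation}

\paragraph*{Local clocks}
Define the clock of $v$, with the convention $0/0=0$, by
\[
a_v(t)=\int_0^t(1-\eta_v)\frac{n_v}{k_v}.
\]
Let $\rho=1/(1+b)$, and let $\mathsf B$ be geometric with $\IP(\mathsf B\ge j)=\rho^j$. The \emph{degree chain} jumps from $k$ to $k-1$ at rate $k$, and performs a \emph{burst} $k\to(k-\mathsf B)_+$ at rate $bk$.

\begin{lemma}\label{lem:clock}
On an extension of the probability space there are degree chains $\kappa_v$, started from $\kappa_v(0-)=k_v(0)$ and with a burst at time $0$ if $\eta_v(0)=1$, such that
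\begin{equation}\label{eq:chain}
\kappa_v(a_v(t))\le k_v(t)\le\kappa_v(a_v(t)-).
\end{equation}
Chains at vertices that are pairwise non-adjacent in $G_0$ are independent. Once $v$ has begun a burst that takes $\kappa_v$ to $0$, it holds opinion $1$ forever.
\end{lemma}

\begin{proof}
Deletions at $v$ and flips of $v$ have intensities $D_v$ and $bD_v$. On an independent set of $G_0$, no two of these counting processes jump together. By Meyer's theorem \cite{Meyer}, counting processes with continuous compensators and no common jumps become independent unit Poisson processes when each is reparametrised by its compensator. If a compensator has a finite limit, the Poisson process is continued independently.

On the clock $\int D_v$, therefore, $k_v$ decreases at rate $1$ and $\eta_v$ flips at rate $b$, until $k_v=0$. A sojourn in opinion $1$ contains $\mathsf B\wedge k_v$ deletions. Contract these sojourns to points and divide the speed of the clock by $k_v$. Since $D_v=n_v$ when $\eta_v=0$, this produces $a_v$ and $\kappa_v$. A burst to $0$ contains no flip back.
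\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the \ER comparison}

Put $\chi_{uv}=\mathbf 1\{\eta_u\ne\eta_v\}$, $\bar\chi=N^{-2}\sum_{u,v}\chi_{uv}$ and $\theta_t=\int_0^t\bar\chi$. We show that all $T_{uv}$ stay close to $\theta$.

\begin{lemma}\label{lem:pair}
Let $\ell^6\le d\le N$ and $h=d^{-1/3}$. Start from a graph with maximum degree at most $4d$ and gap at least $d/4$. With probability $1-O(N^{-18})$, for all $u\ne v$ and all $t$ with $\theta_t\le h$,
\[
|T_{uv}(t)-\theta_t|\le C\ell^{3/2}h^2 .
\]
\end{lemma}

\begin{proof}
Stop when $\theta$ reaches $h$ or some $T_{ww'}$ reaches $2h$. Until then $\int D_w\le8dh$ for every $w$, so by \eqref{eq:M2} each vertex loses at most $Cdh$ edges.

Let $\cL_t$ be the Laplacian of $G_t$, $\cL_t^{(2)}=\cL_t\otimes\mathrm{Id}+\mathrm{Id}\otimes\cL_t$ and $p_s=e^{-s\cL_0}$. Fix $u\ne v$ and define
\[
\Gamma(w,w')=\int_0^\infty\big(p_s(u,w)p_s(v,w')-N^{-2}\big)\,ds ,
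\]
so that $\cL_0^{(2)}\Gamma=\delta_{(u,v)}-N^{-2}$. The gap gives $\|p_s(u,\cdot)-1/N\|_1\le2\wedge\sqrt Ne^{-sd/4}$. Moreover $p_s(u,v)\le s$, because $\partial_sp_s(u,v)\le\sum_wp_s(u,w)=1$. Splitting the integral at $20\ell/d$ and using $\sum_wp_s(u,w)p_s(v,w)=p_{2s}(u,v)$, we get
\[
\|\Gamma\|_1\le C\ell/d,\qquad\sum_w|\Gamma(w,w)|\le C\ell^2/d^2 .
\]
The drift of $\chi_{ww'}$ is $-b(\cL_t^{(2)}\chi)_{ww'}-2bD_w\mathbf 1\{w=w'\}$. Hence $X=\langle\Gamma,\chi\rangle$ has drift
\[
-b(\chi_{uv}-\bar\chi)+b\big\langle\Gamma,(\cL_0^{(2)}-\cL_t^{(2)})\chi\big\rangle-2b\sum_w\Gamma(w,w)D_w .
\]
A deleted edge $wy$ contributes $\chi_{ww'}-\chi_{yw'}$ to $((\cL_0^{(2)}-\cL_t^{(2)})\chi)_{ww'}$, and this is at most $\chi_{wy}$ in modulus. Deleted edges at $w'$ behave likewise. So the second term integrates to at most $C\|\Gamma\|_1\cdot dh\cdot h\le C\ell h^2$. The third integrates to at most $C\ell^2h/d\le Ch^2$. Also $|X|\le C\ell/d\le Ch^2$.

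A flip of $w$ changes $X$ by at most $\gamma_w=\sum_{w'}(|\Gamma(w,w')|+|\Gamma(w',w)|)$. Thus $\langle X\rangle\le Cdh\sum_w\gamma_w^2\le C\ell^2h^4$. By \eqref{eq:M} with $\lambda=\ell^{-1/2}h^{-2}$, the martingale part is at most $C\ell^{3/2}h^2$.

This proves the bound up to the stopping time. The bound is $o(h)$, so no $T_{ww'}$ reaches $2h$ while $\theta\le h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Take $\mathbb G(p)=H(\log(1/p))$. The matrix Chernoff bound \cite[Theorem~1.1]{Tropp}, applied on the orthogonal complement of the constants, shows that $\mathbb G(p)$ has gap below $(1-\delta)Np$ with probability at most $Ne^{-\delta^2Np/4}$. Use this and the ordinary Chernoff bound on a grid of mesh $1/\ell$. By monotonicity, w.o.p.\ all degrees and the gap of $H(\theta)$ are $(1+O(1/\ell))Ne^{-\theta}$, simultaneously for all $\theta\ge0$ with $Ne^{-\theta}\ge\ell^5$.

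Set $\vartheta_0=0$, $h_j=(Ne^{-\vartheta_j})^{-1/3}$ and $\vartheta_{j+1}=\vartheta_j+h_j$, as long as $Ne^{-\vartheta_j}\ge\ell^6$. When $\theta$ reaches $\vartheta_j$, apply Lemma~\ref{lem:pair} with $d=Ne^{-\vartheta_j}$, provided its hypotheses hold. The errors add up to at most $C\ell^{3/2}\sum_jh_j^2\le C\ell^{-1/2}$. By induction, the graph at this time lies between $H(\vartheta_j+1)$ and $H(\vartheta_j-1)$, so the hypotheses do hold. Thus w.o.p.
\[
H(\theta_t+C\ell^{-1/2})\subset G_t\subset H(\theta_t-C\ell^{-1/2})\qquad\text{whenever }Ne^{-\theta_t}\ge\ell^6 .
\]
The edge density is then $(1+O(\ell^{-1/2}))e^{-\theta_t}$, so this range includes all times with at least $m_0$ edges. The comparison, connectivity and (G1) follow.

Properties (G2) and (G3) pass to subgraphs, so it suffices to check them for $\mathbb G(p)$ with $p=2d_0/N$. The expected number of sets of size $s\le s_0$ violating (G2) is at most $(N(sp)^{30\sqrt\ell})^s\le N^{-14s}$. Property (G3) fails with probability at most $N^2(Np^2)^{11}$.
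\end{proof}

\subsection{Large deviations of the degree chain}

Write $\bar d(s)=d_0e^{-2s}$. Let $\kappa$ be a degree chain started from $n\in(1\pm\ell^{-1/3})d_0$, possibly with an initial burst.

\begin{lemma}\label{lem:LD}
Fix $\gamma\in(0,1/2)$. There are $c,\delta>0$ with the following properties.
\begin{itemize}
\item[(a)] If $s\ge0$ and $\bar d(s)\ge\ell/20$, then $\IP(|\kappa(s)-\bar d(s)|>\gamma\bar d(s))\le e^{-c\bar d(s)}$ and $\IP(\kappa(s)>C\bar d(s))\le N^{-20}$.
\item[(b)] If $\bar d(s)=(1+\gamma)\ell/I$, then $\IP(\kappa(s)\le\delta\ell)\le N^{-1-c}$.
\item[(c)] If $\bar d(s)=(1-\gamma)\ell/I$ and there is no initial burst, then with probability at least $N^{-1+c}$ the chain bursts from a state at least $\delta\ell$ to $0$ before time $s+1/\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\lambda<\lambda_*=\log(1/\rho)$ and $y=e^\lambda$, put
\begin{align*}
\psi(\lambda)&=y-1+b(\IE e^{\lambda\mathsf B}-1)=(y-1)\frac{2-\rho-\rho y}{1-\rho y},\\
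F(\lambda)&=(y-1)\,y^{q-2}\Big(\frac{2-\rho-\rho y}{2-2\rho}\Big)^{1-q}.
\end{align*}
Using $2-q=2/(2-\rho)$, one checks that $F'\psi=2F$, that $F(\lambda)=\lambda+O(\lambda^2)$ at $0$, and that $F(\lambda_*)=I$. As for branching processes, solve $\dot\lambda_t=-\psi(\lambda_t)$ with $\lambda_0=\lambda$. Then $F(\lambda_t)=F(\lambda)e^{-2t}$.

First suppose there is no initial burst. Let the last jump overshoot $0$, and stop the chain at that time $\tau$. Then $\exp(-\lambda_{s-t\wedge\tau}\kappa(t\wedge\tau))$ is a martingale on $[0,s]$. The overshoot is zero or distributed as $\mathsf B$. For the original chain we obtain
\begin{align*}
\IE e^{-\lambda\kappa(s)}\le e^{-n\lambda_s}&\le C_\lambda\IE e^{-\lambda\kappa(s)}&&(0<\lambda<\lambda_*),\\
\IE[e^{-\lambda\kappa(s)};\kappa(s)>0]&\le e^{-n\lambda_s}&&(\lambda<0).
\end{align*}
An initial burst costs at most a factor $C_\lambda$ in the upper bounds on these expectations. For small $|\lambda|$ we have $\lambda_s=\lambda e^{-2s}(1+O(\lambda))$ uniformly in $s$, and Markov's inequality gives (a).

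In (b) and (c) we have $s\to\infty$. Writing $d=\bar d(s)$, it follows that
\[
\IE e^{-\lambda\kappa(s)}=e^{-(F(\lambda)+o(1))d}\qquad(0<\lambda<\lambda_*).
\]
Taking $\lambda$ close to $\lambda_*$ and $\delta$ small gives (b).

For (c), tilt the law by $e^{-\lambda\kappa(s)}$. Since $F$ is differentiable, Markov's inequality at parameters near $\lambda$ shows that $\kappa(s)/d$ concentrates at $x=F'(\lambda)>0$ under the tilted law. Hence
\[
\IP\big(|\kappa(s)/d-x|\le x/2\big)\ge(1-o(1))\IE e^{-\lambda\kappa(s)}\ge e^{-(I+o(1))d}.
\]
From such a state, the next jump is a burst to $0$ within time $1/\ell$ with probability at least $c\rho^{2xd}$. Finally $x=2F(\lambda)/\psi(\lambda)\to0$ as $\lambda\uparrow\lambda_*$.
\end{proof}

\subsection{Proof of the connectivity threshold}

We now start at time $0$ from an admissible graph $G_0$ with $Z_0\le N^{0.6}$, which is no loss by symmetry. The thresholds $\xi_e$ and the graphs $H(\theta)$ refer to $G_0$.

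By Lemmas~\ref{lem:clock} and~\ref{lem:LD}, the task is to show that the clocks $a_v$ agree up to $o(1)$. This requires a well-connected graph, whereas we must follow the process past the first isolated vertex. We therefore set aside the vertices of low degree and work with the remaining core. We assume, up to a stopping time, that the core is well behaved, and deduce that the clocks are synchronised. We then use the synchronisation to show that the assumptions never fail.

Let $V_t$ be the \emph{core} and $R_t$ its complement, the set of \emph{retired} vertices, with $R_0=\emptyset$. Let $k_v^\circ$ be the number of neighbours of $v$ in the core. Let $P=P_t$ be the simple random walk kernel of $G_t[V_t]$, extended by zero, and let $\pi_t(w)\propto k_w^\circ$ be its stationary law on $V_t$. Put
\[
\Theta_t=\int_0^t\langle\pi,\eta\rangle,\qquad d_t=\bar d(\Theta_t).
\]
A vertex retires, permanently, at the first time that $k_v<d_t/2$. Retirement does not affect the dynamics. It can occur only at a deletion, and for at most two vertices at once.

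Let $r=\lfloor\ell/(\log\ell)^{3/2}\rfloor$. A \emph{ball} means a ball of radius $r$ in $G_0$, and has $N^{o(1)}$ vertices. Let $\zeta$ be the first time at which the process is absorbed, or $d_t=\ell/2$, or one of the following fails:
\begin{itemize}
\item[(B1)] all degrees are at most $C_1d_t$;
\item[(B2)] $R_t=\emptyset$ if $d_t>C_0\ell$, and every ball contains at most $K$ retired vertices;
\item[(B3)] $e(S,V_t\setminus S)\ge c_0d_t|S|$ for all $S\subset V_t$ with $|S|\le|V_t|/2$;
\item[(B4)] $Z_t\le2N^{0.6}$.
\end{itemize}
The next four lemmas hold for any values of these constants, which are chosen in Lemma~\ref{lem:close}. Before $\zeta$, core degrees lie in $[d_t/3,C_1d_t]$. Counting the edges of $G_0$ at $R_t$ gives $|R_t|=O(KN/d_0)$. In particular $\pi\le C/N$. Also $\zeta\le\sum_e\xi_e\le N^2$ w.o.p.

\begin{lemma}[Walk counts]\label{lem:walks}
Let $B\ge1$ be constant and $L=O(\ell/\log\ell)$. For $s<\zeta$, let $A$ be the adjacency matrix of $G_s$, $d=d_s$ and $W_i=(BA/d)^i$. Then, for all $v,w$,
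\begin{itemize}
\item[(a)] $\|W_i(v,\cdot)\|_2\le C^i(d^{-i/5}+N^{-1/2}e^{\sqrt\ell})$ for $i\ge1$;
\item[(b)] $\sum_{i=1}^{L+1}W_i(v,w)\le C/d$, and $\sum_{i=2}^{L+1}W_i(v,w)\le C/d^2$ if $w\ne v$;
\item[(c)] $\sum_{u\in R_t}\sum_{i=r}^{L+1}W_i(v,u)\le\ell^{-20}$ for all $t<\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Delta=C_1d$. By (G2), a subgraph on at most $s_0$ vertices has an orientation with out-degrees at most $60\sqrt\ell$. Its adjacency matrix therefore has norm at most $2(60\sqrt\ell\,\Delta)^{1/2}\le\Delta^{4/5}$.

Let $s_1=s_0/(\Delta+1)$, and split $f\ge0$ at the level $\|f\|_1/s_1$. The large values occupy at most $s_1$ vertices, which together with their neighbours number at most $s_0$. The small values have $2$-norm at most $\|f\|_1/\sqrt{s_1}$. Thus
\[
\|Af\|_2\le\Delta^{4/5}\|f\|_2+\Delta\|f\|_1/\sqrt{s_1},
\]
and iteration gives (a).

In (b), the terms with $i\ge11$ sum to $O(d^{-2})$ by (a), since $C^L=N^{o(1)}$. For the others use $A^i(v,w)\le\Delta^{i-1}$. If $w\ne v$ and $i\ge2$, then (G3) gives $A^i(v,w)\le10\Delta^{i-2}+\Delta A^{i-2}(v,w)=O(\Delta^{i-2})$.

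For (c), split a walk before its last $r$ steps. By (B2) and (a),
\[
\sum_{u\in R_t}W_i(v,u)\le KC^L\max_{w,u}W_r(w,u)\le C^L(d^{-r/5}+N^{-1/3})\le e^{-c\ell/\sqrt{\log\ell}}.\qedhere
\]
\end{proof}

\begin{lemma}[Mixing]\label{lem:mix}
There are an integer $L$ with $3\ell/\log\ell\le L\le C\ell/\log\ell$ and deterministic probability weights $p_1,\dots,p_L$ such that, before $\zeta$, every law $\mu$ on the core satisfies
\[
\sum_{i=1}^Lp_i\,\mu P^{i-1}(w)=(1+O(1/\ell))\,\pi(w)\qquad(w\in V_t).
\]
\end{lemma}

\begin{proof}
Let $L_0=\lceil3\ell/\log\ell\rceil$. By Lemma~\ref{lem:walks}(a), the density of $P^{L_0}(u,\cdot)$ has $L^2(\pi)$-norm $e^{O(\ell/\log\ell)}$. By (B3) and Cheeger's inequality \cite{LP}, $P$ has spectral gap at least $c$ on the core. Let $Q=P^{L_0}((\mathrm{Id}+P)/2)^{L_1}$, where $L_1=\lceil C\ell/\log\ell\rceil$ with $C$ large. Then $\|Q(u,\cdot)/\pi-1\|_{L^2(\pi)}\le1/\ell$ for all $u$. Reversibility and Cauchy--Schwarz give $|Q^2(u,w)/\pi(w)-1|\le\ell^{-2}$. Expand $Q^2$ in powers of $P$.
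\end{proof}

We fix this $L$. The next lemma shows that opinion $1$ is rare locally as well as globally.

\begin{lemma}[Local sparsity]\label{lem:sparse}
Let $A_t$ be the adjacency matrix of $G_t$. W.o.p., for all $v$ and all $\ell^{-4}\le t<\zeta$,
\[
\sum_{i=1}^L(4/d_t)^{i-1}A_t^i\eta_t(v)\le\frac{C\ell}{\log\ell}.
\]
In particular, $n_v\le C\ell/\log\ell$.
\end{lemma}

\begin{proof}
Fix $v$ and an integer $0\le n\le N^2$. We work on $[n,n+\ell]$, stopped at $\zeta$, with $A=A_n$ and $d=d_n$. Since $\dot\Theta\le CZ/N$, we have $d_t\ge0.9d$ there. Put
\[
x=\sqrt\ell\sum_{i=1}^L(12/d)^{i-1}A^i\delta_v,\qquad\Pi=\prod_w(1+x_w\eta_w),\qquad m_w=\frac{x_w}{1+x_w}.
\]
The drift of $\Pi$ is $b\Pi\sum(x_{w'}-m_w)$, summed over adjacent pairs $(w,w')$ with $\eta_w=1$ and $\eta_{w'}=0$. Including the pairs with $\eta_w=\eta_{w'}=1$ increases the sum, because $x\ge m$. So the drift is at most
\[
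b\Pi\sum_w\eta_w\big(Ax(w)-k_wm_w\big).
\]
Write $Ax=x'+x''$, where $x''$ is the term containing $A^{L+1}$. By Lemma~\ref{lem:walks}(a) and (B4), $\langle\eta,x''\rangle\le\sqrt Z\,N^{-1/2+o(1)}\le1$. Clearly $x'\le dx/12$. Parts (b) and (c) of that lemma, with (B2), give
\[
x\le C\sqrt\ell,\qquad x'_w\le C\sqrt\ell\quad(w\ne v),\qquad\sum_{u\in R_t}x_u\le C\sqrt\ell .
\]
For core vertices $w\ne v$ it follows that $x'_w\le d(x_w\wedge1)/12\le dm_w/6$, while $k_w\ge d/3$. For $w=v$ and for retired $w$ we use $x'_w\le dx_w/4-dm_w/6$. Finally $m_w\ge c\log(1+x_w)/\log\ell$. The drift of $\Pi$ is therefore at most
\[
\Pi\big(-2\nu\log\Pi+Cd\sqrt\ell\big),\qquad\nu=cd/\log\ell .
\]

Let $\alpha_t=1\wedge N^{-2}e^{\nu(t-n)}$. By concavity, the drift of $\Pi^{\alpha}$ is at most $\alpha\Pi^\alpha(-\nu\log\Pi+Cd\sqrt\ell)$. This is positive only if $\log\Pi\le C\sqrt\ell\log\ell$, so it never exceeds $N$. Initially $\Pi^\alpha\le e$. The maximal inequality for the supermartingale $\Pi^\alpha+N(n+\ell-t)$ gives $\Pi^\alpha\le N^{22}$ throughout, with probability at least $1-N^{-20}$.

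For $t\ge n+2\ell/\nu$ we have $\alpha_t=1$. Since $\log(1+x_w)\ge cx_w\log\ell/\sqrt\ell$, we obtain $\langle x,\eta\rangle/\sqrt\ell\le C\ell/\log\ell$, which implies the claimed bound at time $t$. The delay $2\ell/\nu$ is at most $\ell/2$, and at most $\ell^{-4}$ when $n=0$. Hence these intervals cover $[\ell^{-4},\zeta)$.
\end{proof}

An \emph{epoch} is a maximal time interval before $\zeta$ on which $\lfloor\Theta\rfloor$ is constant. There are $O(\log\ell)$ epochs. If $d$ is the value of $d_t$ at the start of an epoch, then (B1) and \eqref{eq:M2} give w.o.p.
\begin{equation}\label{eq:epoch}
\int_{\text{epoch}}D_v\le(2C_1+160)\,d\qquad\text{for all }v .
\end{equation}
Let $a_v^R$ be defined like $a_v$, but with $n_v$ counting only retired neighbours of opinion $1$.

\begin{lemma}[Synchronisation]\label{lem:sync}
Fix $\delta>0$ and call $v$ \emph{active} while $k_v\ge\delta\ell$. W.o.p., for all $v$ and $t\le\zeta$ such that $v$ is active on $[0,t)$,
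\[
a_v(t)=\Theta_t+a_v^R(t)+o(1),\qquad\int_0^t\eta_v\frac{n_v}{k_v}=o(1),\qquad\int_0^t\eta_v=O(\log\ell).
\]
The error terms are uniform, and the $o(1)$ terms are $O((\log\ell)^{-1/2})$.
\end{lemma}

\begin{proof}
The interval $[0,\ell^{-4}]$ contributes at most $\ell^{-4}$ to each quantity, and we discard it. Fix $v$ and an epoch. Let $d$, $A$ and $W_i$, with $B$ large, refer to the start of the epoch. Integrals run from that start to an arbitrary time in the epoch up to which $v$ is active. By (B2), $k_v^\circ\ge cd$, whether or not $v$ is retired.

Let $\mu=\mu_t$ be uniform on the core neighbours of $v$. For core vertices put $g(w)=\eta_w/k_w^\circ$ and $h(w)=\sum_{i=1}^{L-1}\mu P^{i-1}(w)/k_w^\circ$, and set both to zero elsewhere. For $1\le j\le L$ define
\[
y_j=\mu P^{j-1}\eta,\qquad Y_j=\int y_j,\qquad Y=\max_jY_j,\qquad\Phi_j=\sum_{i=j}^{L-1}\mu P^{i-1}g .
\]
Let $D_w^\circ$ count the discordant core edges at $w$, so that $D_w^\circ\le k_w^\circ(\eta_w+P\eta(w))$. Together with Lemmas~\ref{lem:walks} and~\ref{lem:sparse}, this gives
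\begin{equation}\label{eq:three}
\begin{gathered}
h\le\bar h:=\frac Cd\sum_{i=1}^LW_i(v,\cdot)\le\frac C{d^2},\\
\int\sum_wh(w)D_w^\circ\le2LY,\qquad\Big\|\sum_{i=0}^LP^ig\Big\|_\infty\le\frac Cd .
\end{gathered}
\end{equation}
In particular $0\le\Phi_j\le C/d$. Put $\epsilon=\ell/(d\sqrt{\log\ell})=o(1)$. We sort the jumps of $\Phi_j$ into three groups.

\emph{Flips across core edges.} These give $g$ the drift $b(P\eta-\eta)$ on the core, so their compensator in $\Phi_j$ is $b(Y_L-Y_j)$. A flip of $w$ changes $\Phi_j$ by at most $h(w)$. By \eqref{eq:three}, the predictable quadratic variation is at most $CLY/d^2$. By \eqref{eq:M} with $\lambda=d\sqrt{\log\ell}$, these jumps sum to $b(Y_L-Y_j)+O(\epsilon(1+Y))$.

\emph{Changes of the graph.} If $(\mu,P,g)$ changes to $(\mu',P',g')$, then
\[
\mu'P'^{\,m}g'-\mu P^mg=(\mu'-\mu)P'^{\,m}g'+\sum_{i<m}\mu P^i(P'-P)P'^{\,m-1-i}g'+\mu P^m(g'-g).
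\]
Let $U$ be the set of vertices that stay in the core and lose a core neighbour. Each loses at most three, so its row of $P$ changes by $O(1/d)$ in total variation and its value of $g$ changes by $O(1/d^2)$. Summing over $m$ and applying the last bound in \eqref{eq:three} to $(P',g')$, we find that $\Phi_j$ changes by at most
\begin{equation}\label{eq:jump}
\frac Cd\|\mu'-\mu\|_1+\frac Cd\sum_{w\in U}h(w)+C\sum_{u\text{ retiring}}h(u).
\end{equation}
The law $\mu$ changes $O(d)$ times, each time by $O(1/d)$. So the first term contributes $O(1/d)$ in total. The sum of $h(w)+h(w')$ over deleted core edges $ww'$ has compensator at most $2LY$. By \eqref{eq:M2}, the endpoints of these edges contribute at most $C(LY+\ell/d^2)/d\le C\epsilon(1+Y)$. The rest of \eqref{eq:jump} is due to retirements, and we count it in the last group.

\emph{Retired vertices.} Let $h^*(u)$ be the maximum of $\bar h$ over $u$ and its $A$-neighbours. The retirement of $u$ contributes at most $Ch^*(u)$ to \eqref{eq:jump}. At retirement $k_u\le C_0\ell$, so by \eqref{eq:M2}, w.o.p.\ at most $C\ell$ flips occur afterwards across the edges at $u$. Each changes $\Phi_j$ by at most $h^*(u)$. At most $K$ retired vertices lie in the ball around $v$, and these have $h^*(u)\le C/d^2$. For the others, $h^*(u)\le C\sum_{i=r}^{L+1}W_i(v,u)$. By Lemma~\ref{lem:walks}(c), the whole group contributes at most $C\ell/d^2+C\ell^{-19}\le C\epsilon$.

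Adding the three groups gives $|Y_j-Y_L|\le C\epsilon(1+Y)$ for all $j$. Lemma~\ref{lem:mix} gives $\sum_jp_jY_j=(1+O(1/\ell))\int\dot\Theta$, and $\int\dot\Theta\le1$. Hence $Y\le3$ and
\[
Y_1=\int\dot\Theta+O(\epsilon+1/\ell).
\]

By Lemma~\ref{lem:sparse}, $n_v/k_v\le C\epsilon$, so $D_v\ge k_v\eta_v/2$. Then \eqref{eq:epoch} gives $\int\eta_v\le C$, and consequently $\int\eta_vn_v/k_v\le C\epsilon$. Since $k_v^\circ/k_v=1-O(1/d)$, the increment of $a_v-a_v^R$ is $Y_1+O(\epsilon)$. It remains to sum over the epochs. The values of $d$ decrease geometrically and stay above $\ell/2$, so the errors sum to $O((\log\ell)^{-1/2})$.
\end{proof}

Call $v$ \emph{fast} if $\kappa_v(s)<0.9\,\bar d(s)$ for some $s\in\frac1{100}\mathbb N_0$ with $\bar d(s)\ge\ell/20$. Call $v$ \emph{heavy} if the $K$ largest thresholds at $v$ sum to at least $\ell/40$. A vertex is fast with probability at most $N^{-c_1}$, by Lemma~\ref{lem:LD}(a). It is heavy with probability at most $(4d_0)^KN^{-1/80}\le N^{-c_1}$. Here $c_1>0$ can be chosen independently of $K$.

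\begin{lemma}\label{lem:close}
The constants in (B1)--(B3) can be chosen so that w.o.p.\ $\zeta$ is the absorption time or the time at which $d_t=\ell/2$. Moreover, w.o.p.\ every vertex of $R_\zeta$ is fast or heavy.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:sync} with $\delta=1/4$, so that core vertices are active. Condition (B4) holds at all times by \eqref{eq:move}.

\emph{(B1).} An active vertex has $a_v\ge\Theta-o(1)$. Combine \eqref{eq:chain} with the second bound of Lemma~\ref{lem:LD}(a) at integer times. This gives $k_v\le Cd_t$ for $t\le\zeta$, with $C$ depending only on $q$. Inactive vertices have $k_v\le d_t$. So we can take $C_1=2C+2$.

\emph{(B2).} Let $v$ retire at time $t\le\zeta$. Before that time it has degree at least $\ell/4$ and at most $K$ retired neighbours. If $a_v^R(t)>0.1$, its edges to these neighbours have been discordant for a total time of at least $\ell/40$, so $v$ is heavy. Otherwise choose $s\in\frac1{100}\mathbb N_0$ in $[\Theta_t+0.11,\Theta_t+0.12]$. Then $a_v(t)\le s$, and
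\[
\kappa_v(s)\le k_v(t)<d_t/2<0.9\,\bar d(s),
\]
so $v$ is fast. For the first retirement $a_v^R=0$, so the latter case applies. By Lemma~\ref{lem:LD}(a), w.o.p.\ it does not occur while $d_t>C_0\ell$, if $C_0$ is large.

Let $j=\lceil8/c_1\rceil$. By (G3), $G_0$ has no clique of size $13$. By Ramsey's theorem we can choose $K$ so that any $K$ vertices contain an independent set of size $2j$. On an independent set, the events of being fast are independent, and so are the events of being heavy. Hence the probability that some ball contains $K$ vertices which are fast or heavy is at most $N^{1+o(1)-c_1j}$. So (B2) does not fail.

\emph{(B3).} Let $t\le\zeta$ and $v\in V_t$. The sum of $1/k_v$ over the deletions at $v$ up to time $t$ is at most $\log(k_v(0)/k_v(t))\le2\Theta_t+1$. Its compensator is $\int D_v/k_v$. By \eqref{eq:epoch}, its predictable quadratic variation is at most $C/\ell$. Apply \eqref{eq:M} with $\lambda=\ell/4$, stopping at the retirement of $v$. We get $\int_0^tD_v/k_v\le2\Theta_t+C$. Therefore, by Lemma~\ref{lem:sync},
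\[
\int_0^t\eta_v=\int_0^t\frac{D_v}{k_v}-a_v(t)+\int_0^t\eta_v\frac{n_v}{k_v}\le\Theta_t+C_2,
\]
where $C_2$ depends only on $C_1$. Since $T_{uv}\le\int\eta_u+\int\eta_v$, every edge of $H(i)$ between core vertices is present, where $i=\lceil2\Theta_t+2C_2\rceil$.

By (G1) and the Chernoff bound, a given set $S$ with $|S|\le N/2$ has fewer than $e^{-i}d_0|S|/8$ outgoing edges in $H(i)$ with probability at most $\exp(-e^{-i}d_0|S|/32)$. For all relevant $i$ we have $e^{-i}d_0\ge c\ell$. For $|S|\ge s_0$, there are at most $e^{(1+\sqrt\ell)|S|}$ sets of that size. So w.o.p.\ all these sets have at least $e^{-i}d_0|S|/8$ outgoing edges in $H(i)$, of which at most $K|S|$ lead to $R_t$. For $|S|\le s_0$, (G2) gives $e(S,V_t\setminus S)\ge(d_t/3-60\sqrt\ell)|S|$. Thus (B3) holds with $c_0=e^{-2C_2-1}/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We first relate $d_t$ to the number of edges. Fix $x>1/2$ and a small $\gamma>0$, and let $\bar d(s)=x\ell$. By Lemma~\ref{lem:LD}(a) and Markov's inequality, with probability $1-N^{-c}$ all but $N^{1-c}$ vertices $v$ have two properties. They have no fast or heavy neighbour in $G_0$, and $\kappa_v(s\pm\gamma)\in(1\pm3\gamma)x\ell$.

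For these vertices $a_v^R=0$. By \eqref{eq:chain} and Lemma~\ref{lem:sync} with $\delta=1/4$, they stay active and satisfy $a_v=\Theta+o(1)$ as long as $t\le\zeta$ and $\Theta_t\le s$. The other vertices carry at most $2d_0N^{1-c}$ edges. So the number of edges is at least $(1-4\gamma)Nx\ell/2$ at all these times, and at most $(1+4\gamma)Nx\ell/2$ if $\Theta_t=s$. It therefore suffices to prove (i) for the times $t\le\zeta$ with $d_t\ge(1+\eps/2)\ell/I$, and (ii) under the assumption that $d_t$ reaches $(1-\eps/2)\ell/I$ by time $\zeta$.

(i) Let $\bar d(s)=(1+\eps/4)\ell/I$. By Lemma~\ref{lem:LD}(b), with probability $1-N^{-c}$ every vertex has $\kappa_v(s)>\delta\ell$. Suppose that some degree falls below $\delta\ell$ in the time range considered, and let $t$ be the first such time. All vertices are active before $t$. By Lemma~\ref{lem:sync}, $a_v^R(t)=O(K\log\ell/\ell)$, and hence $a_v(t)\le\Theta_t+o(1)<s$ for all $v$. This contradicts \eqref{eq:chain}. So all degrees remain at least $\delta\ell>K$, and every retired vertex has a neighbour in the core. The core is connected by (B3).

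(ii) Let $\bar d(s)=(1-\eps/4)\ell/I$. The graph $G_0$ has an independent set of at least $N/(5d_0)$ vertices of opinion $0$. Their degree chains are independent. By Lemma~\ref{lem:LD}(c), w.o.p.\ one of them, say $\kappa_v$, bursts from at least $\delta\ell$ to $0$ before time $s+1/\ell$. Until this burst begins, $v$ is active and $a_v\ge\Theta-o(1)$. So the burst has begun by the time that $d_t=(1-\eps/2)\ell/I$. From then on $v$ holds opinion $1$. Opinion $0$ survives by \eqref{eq:move}.
\end{proof}

\subsection{Proof of the expansion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\omega=z(1-z)$ and $M=\binom N2$. Let $\cS(m)$ be the event that the extended walk avoids $\{0,N\}$ up to its $(M-m)$-th deletion.

Simple random walk started at $zN$ and killed at $\{0,N\}$ has the transition probabilities \cite[Chapter~XIV]{Feller}
\[
p_n(j)=\frac2N\sum_{k=1}^{N-1}\cos^n\Big(\frac{\pi k}N\Big)\sin(\pi kz)\sin\Big(\frac{\pi kj}N\Big).
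\]
Let $n/N^2$ range over a compact subset of $(0,\infty)$. With $k'=k\wedge(N-k)$, we have $|\sin(\pi kz)|\le Ck'\omega$ and $|\cos^n(\pi k/N)|\le e^{-ck'^2}$. Also $\sum_j\sin(\pi kj/N)$ equals $\cot(\pi k/(2N))$ for odd $k$ and $0$ for even $k$. Taylor expansion gives
\begin{equation}\label{eq:RW}
p_n(j)\le C\omega\,\frac{j\wedge(N-j)}{N^2},\qquad\sum_jp_n(j)=\beta_z(n/N^2)+O(\omega/N^2).
\end{equation}
On such compact sets $\beta_z'$ and $\beta_z''$ are $O(\omega)$.

For $m\le m_0$, the number of walk steps before the $(M-m)$-th deletion is negative binomial and independent of the signs of the steps. It has mean $2b(M-m)$ and variance $O(N^2)$, and it lies in $[bN^2/2,2bN^2]$ except with probability $O(e^{-cN^2})$. Hence
\begin{equation}\label{eq:S}
\IP(\cS(m))=\beta_z(b)+|\beta_z'(b)|\frac{2bm}{N^2}+O(\omega/N).
\end{equation}

Fix $\eps\in(0,1/2)$, and let $m_-=\lfloor(1-\eps)m_*\rfloor$ and $m_+=\lceil(1+\eps)m_*\rceil$. We bound the probability of
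\[
\mathcal E=\big(\cS(m_-)\setminus\cA_N\big)\cup\big((\cA_N\cup\cB_N)\setminus\cS(m_+)\big).
\]
On the first event, the process reaches consensus with at most $m_-$ edges. On the second, it is absorbed no later than the time at which the extended walk hits $\{0,N\}$, so the final graph is disconnected and has more than $m_+$ edges.

Discard the events of probability $O(N^{-5})$ on which Theorem~\ref{thm:sandwich} or \eqref{eq:move} fails. Then in both cases there is a time $t_0$ at which the number of edges drops to $m_0$, and $G_{t_0}$ is admissible. In both cases the extended walk hits $\{0,N\}$ after $t_0$ and before $m_0+1$ further deletions. So $Z_{t_0}^{\min}\le\sqrt N\ell^4$ by \eqref{eq:move}. By the first bound in \eqref{eq:RW}, the probability of reaching such a state at $t_0$ is at most $C\omega\ell^8/N$. From that state, $\mathcal E$ requires (ii) or (i) of Theorem~\ref{thm:threshold} to fail. The strong Markov property gives
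\[
\IP(\mathcal E)\le C\omega\ell^8N^{-1-c}+O(N^{-5})=O(\omega/N).
\]
Consequently
\[
\IP(\cS(m_-))-O(\omega/N)\le\IP(\cA_N)\le\IP(\cA_N)+\IP(\cB_N)\le\IP(\cS(m_+))+O(\omega/N).
\]
Insert \eqref{eq:S}, note that $2bm_*/N^2=b\log N/(I(q)N)$, and let $\eps\downarrow0$.
\end{proof}

\end{document}
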